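\documentclass[12pt,a4paper]{amsart}

\usepackage[top=3cm,left=3cm,right=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\G{\widetilde{\Gamma}_T}

\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tr{\operatorname{Tr}}
\def\op{^{\operatorname{op}}}

\title[Endomorphism rings in cluster tubes]{A short proof of Vatne's theorem
on endomorphism rings in cluster tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vatne's theorem that the endomorphism ring of a
maximal rigid object in a cluster tube is a cluster-tilted algebra of type $A$
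with a loop of square zero adjoined. The loop arises from one component of a
morphism of quiver representations which can be chosen freely. The argument
uses no combinatorics of tilting modules, and it also applies to objects which
are not rigid.
\end{abstract}

\maketitle

\section*{Introduction}

The construction of cluster categories in \cite{bmrrt} can be applied to the
nilpotent representations of an oriented cycle with $n$ vertices. The result
is the cluster tube $\C_n$, see \cite{bkl}. Buan, Marsh and Vatne \cite{bmv}
showed that, up to rotation of the cycle, the maximal rigid objects of $\C_n$
are the tilting modules over a linearly oriented quiver of type $A_{n-1}$.

A maximal rigid object $T$ therefore gives rise to two algebras: its
endomorphism ring $\Lambda_T$ in the cluster tube, and a cluster-tilted
algebra $\G$ of type $A_{n-1}$. The main theorem of \cite{v} says that
$\Lambda_T$ is obtained from $\G$ by adding a loop $\omega$ and the relation
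$\omega^2=0$. This is the basis for the study of the Gorenstein dimension and
the representations of $\Lambda_T$ in \cite{v}, and it is also used in
\cite{y} and \cite{fgl}.

The proof in \cite{v} organises the summands of $T$ into nested subwing
triples. After eight lemmas on these triples and the maps between summands,
the arrows and relations of $\Lambda_T$ are determined one type at a time and
matched with the known presentation of $\G$. The earlier argument closest to
ours is a sketch by Yang \cite[Section 2.3]{y}. By separating the injective
summands of the tilting module from the others, he identifies $\G$ with a
direct summand of the vector space $\Lambda_T$. The sketch leaves it to the
reader to check that the complement is generated by the loop and that there
are no further relations, and it refers to \cite{v} for details.

We give a complete proof which, like Yang's sketch, compares the two algebras
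directly, but in which no compositions of maps between summands have to be
examined. The endomorphisms of $T$ which do not come from the tube are dual to
the morphisms of representations $\tau^{-1}T\to \tau T$. Our observation is
that at the vertex where $T$ vanishes, the component of such a morphism is
subject to no condition. It therefore splits off \emph{functorially}, and this
gives a description of $\Lambda_T$ as a trivial extension
\[
\Lambda_T\simeq \G\ltimes (\G e\otimes_k e\G),
\]
where $e$ is an idempotent with $e\G e=ke$. The loop is $e\otimes e$, and the
theorem can be read off. We never need to know the quiver or the relations
of $\G$.

Section \ref{sec:objects} fixes notation and recalls the facts needed to state
the theorem and to write down the two endomorphism rings. The theorem is
proved in Section \ref{sec:endoring}.

The ground field $k$ is algebraically closed, and $D=\Hom_k(-,k)$. Modules are
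finite-dimensional left modules, and both maps and paths are composed from
right to left. Maximal rigid objects are taken to be basic. For an algebra $E$
and an $E$-bimodule $N$, the trivial extension $E\ltimes N$ is the algebra
$E\oplus N$ in which $N$ is an ideal of square zero.

\section{Cluster tubes and their maximal rigid objects} \label{sec:objects}

Fix $n\geq 2$. The \emph{tube} $\T$ is the category of finite-dimensional
nilpotent representations of the quiver with vertex set $\mathbb{Z}/n$ and
arrows $i\to i-1$. We write $X_i$ for the vector space of a representation $X$
at the vertex $i$. The indecomposable objects are uniserial. For integers
$a\leq b$ we denote by $[a,b]$ the one whose composition factors, from socle
to top, are at the vertices $a,a+1,\dots,b$ modulo $n$.

The category $\T$ is hereditary, and its Auslander-Reiten translation is the
rotation given by $(\tau X)_i=X_{i+1}$. The AR-formulas are the natural
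isomorphisms
\begin{equation} \label{eq:ar}
\Hom(Y,\tau X)\simeq D\Ext^1(X,Y)\simeq \Hom(\tau^{-1}Y,X).
\end{equation}
Here and below, $\Hom$, $\End$ and $\Ext^1$ without subscript are taken
in $\T$.

Let $\W$ be the full subcategory of all $X$ with $X_0=0$. This is the module
category of the path algebra of $\vec{A}_{n-1}=(n-1\to \cdots \to 1)$. It is
closed under subobjects, quotients and extensions in $\T$, so it has the same
$\Hom$- and $\Ext^1$-spaces as $\T$. Its indecomposable projective-injective
object is $P=[1,n-1]$, which is the projective at $n-1$ and the injective at
$1$. Thus for $X,Y$ in $\W$ we have natural isomorphisms
\begin{equation} \label{eq:P}
\Hom(P,Y)\simeq Y_{n-1},\qquad \Hom(X,P)\simeq DX_1.
\end{equation}
Since $k\vec{A}_{n-1}$ is hereditary, its translations $\tau_{\W}=D\Tr$ and
$\tau^-_{\W}=\Tr D$ are functors on $\W$, and \eqref{eq:ar} holds in $\W$ with
these in place of $\tau$ and $\tau^{-1}$, see \cite[IV.2]{ass}. Both of them
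vanish on $P$.

The \emph{cluster tube} $\C_n$ and the cluster category $\C_{A_{n-1}}$ are the
orbit categories of $D^b(\T)$ and $D^b(\W)$ under $F=\tau^{-1}[1]$, formed in
each case with the translation of the derived category in question. The
endomorphism ring of an object $M$ of $\W$ in either orbit category is by
definition the graded ring $\bigoplus_{i\in \mathbb{Z}}\Hom_{D^b}(M,F^iM)$. By
heredity only $i=0,1$ contribute, so this ring is the trivial extension of
$\End(M)$ by $\Hom_{D^b}(M,FM)$, as in \cite{z} and \cite[Section 3]{abs}. The
latter bimodule is $\Ext^1(M,\tau^{-1}M)$ for $\T$ and
$\Ext^1(M,\tau^-_{\W}M)$ for $\W$. (In $D^b(\W)$ the complex $FM$ has
cohomology $\tau^-_{\W}M$ in degree $-1$. Its only other cohomology is in
degree $-2$, and does not contribute since $\Ext^2=\Ext^3=0$.) By the
AR-formulas we get
\begin{equation} \label{eq:end}
\begin{aligned}
\End_{\C_n}(M)&\simeq \End(M)\ltimes D\Hom(\tau^{-1}M,\tau M),\\
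\End_{\C_{A_{n-1}}}(M)&\simeq \End(M)\ltimes D\Hom(\tau^-_{\W}M,\tau_{\W}M),
\end{aligned}
\end{equation}
where the bimodule structures are given by functoriality.

The categories $\C_n$ and $\T$ have the same objects up to isomorphism. An
object $T$ is \emph{rigid} if $\Ext^1_{\C_n}(T,T)=0$. This space is
$\Ext^1(T,T)\oplus \Hom(T,\tau T)$, so by \eqref{eq:ar} rigidity means the
same in $\C_n$ as in $\T$. A rigid object $T$ is \emph{maximal rigid} if every
indecomposable $X$ with $T\oplus X$ rigid is a summand of $T$. The statement
of the theorem presupposes the following part of
\cite[Proposition 2.6]{bmv}. We include a proof for completeness.

\begin{prop} \label{prop:wing}
Let $T$ be maximal rigid in $\C_n$. Then some rotation $M_T=\tau^rT$ lies in
$\W$. It is a tilting $k\vec{A}_{n-1}$-module and has $P$ as a summand.
\end{prop}

\begin{proof}
Let $[a,b]$ be a longest indecomposable summand of $T$. If $T_{b+1}\neq 0$,
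then some summand, possibly the same one, can be written as $[c,d]$ with
$c\leq b+1\leq d$. Comparing lengths gives $c>a$. So $[c-1,b]$ is a non-zero
quotient of $[a,b]$ and a subobject of $\tau[c,d]=[c-1,d-1]$, which
contradicts $\Hom(T,\tau T)=0$. Hence $M_T=\tau^{b+1}T$ lies in $\W$. It is
maximal rigid there, so it is tilting by Bongartz' lemma
\cite[VI.2.4]{ass}, and it has $P$ as a summand because $M_T\oplus P$ is
rigid.
\end{proof}

\section{The endomorphism rings} \label{sec:endoring}

For a maximal rigid object $T$ of $\C_n$ we put
\[
\Lambda_T=\End_{\C_n}(T)\op,\qquad \G=\End_{\C_{A_{n-1}}}(M_T)\op.
\]
Write $\G=kQ'/I'$, where $I'$ is an admissible ideal and the vertices of $Q'$
correspond to the indecomposable summands of $M_T$. Any such presentation will
do. For instance, by \cite{ccs,bmr} one may take $I'$ to be generated by the
paths of length two in the oriented 3-cycles, which is the choice made
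in \cite{v}.

\begin{theorem}[Vatne {\cite[Theorem 2.1]{v}}] \label{theorem:main}
For every maximal rigid object $T$ of $\C_n$ we have $\Lambda_T\simeq kQ/I$,
where
\begin{itemize}
\item[(a)] $Q$ consists of $Q'$ and one new loop $\omega$, placed at the
  vertex of the projective-injective module $P$;
\item[(b)] $I$ is generated by $I'$ and $\omega^2$.
\end{itemize}
\end{theorem}

The proof needs one lemma, which compares the two bimodules in
\eqref{eq:end}.

\begin{lem} \label{lem:split}
There is an isomorphism, natural in $X,Y\in \W$,
\[
\Hom(\tau^{-1}Y,\tau X)\simeq
\Hom(\tau^-_{\W}Y,\tau_{\W}X)\oplus \Hom_k(Y_{n-1},X_1).
\]
\end{lem}

\begin{proof}
Put $U=\tau^{-1}Y$ and $V=\tau X$. A morphism $f:U\to V$ is a family of linear
maps $f_i:U_i\to V_i$ such that, for each $i$, the two composites
$U_i\to V_{i-1}$ agree. The component $f_0$ occurs only in the composites
$U_1\to V_0$ and $U_0\to V_{-1}$. These are zero in any case, since
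$U_1=Y_0=0$ and $V_{-1}=X_0=0$. So $f_0$ can be chosen freely, and
\[
\Hom(U,V)=\{f\mid f_0=0\}\oplus \Hom_k(U_0,V_0).
\]
This decomposition is natural in $X$ and $Y$, because morphisms are composed
vertex by vertex. The second summand is $\Hom_k(Y_{n-1},X_1)$.

The first summand consists of the morphisms whose image lies in $\W$. It is
therefore $\Hom(U',V')$, where $U'$ is the largest quotient of $U$ in $\W$ and
$V'$ is the largest subobject of $V$ in $\W$. For $Z$ in $\W$, the AR-formulas
in $\T$ and in $\W$ give
\begin{align*}
\Hom(Z,V')&=\Hom(Z,\tau X)\simeq D\Ext^1(X,Z)\simeq \Hom(Z,\tau_{\W}X),\\
\Hom(U',Z)&=\Hom(\tau^{-1}Y,Z)\simeq D\Ext^1(Z,Y)\simeq \Hom(\tau^-_{\W}Y,Z),
\end{align*}
naturally in all variables. By Yoneda's lemma, $V'\simeq \tau_{\W}X$ and
$U'\simeq \tau^-_{\W}Y$, naturally in $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Rotation is an autoequivalence of $\C_n$, so we may assume that $T=M_T$. Let
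$E=\End(T)$, let $e\in E$ be the idempotent of the summand $P$, and put
$N=D\Hom(\tau^-_{\W}T,\tau_{\W}T)$. By \eqref{eq:P} we have natural
isomorphisms
\[
D\Hom_k(Y_{n-1},X_1)\simeq Y_{n-1}\otimes_k DX_1\simeq
\Hom(P,Y)\otimes_k \Hom(X,P).
\]
For $X=Y=T$ this is the $E$-bimodule $Ee\otimes_k eE$. So \eqref{eq:end} and
the dual of Lemma \ref{lem:split} give
\[
\End_{\C_n}(T)\simeq E\ltimes \bigl(N\oplus (Ee\otimes_k eE)\bigr),\qquad
B:=\End_{\C_{A_{n-1}}}(T)\simeq E\ltimes N.
\]
Since $\tau_{\W}P=0=\tau^-_{\W}P$, we have $Ne=0=eN$. Hence $Be=Ee$ and
$eB=eE$, the ideal $N$ annihilates these two $B$-modules, and
$eBe=\End(P)=ke$. Thus $\End_{\C_n}(T)\simeq B\ltimes (Be\otimes_k eB)$.
Passing to opposite algebras, and interchanging the tensor factors, we obtain
\begin{equation} \label{eq:main}
\Lambda_T\simeq \G\ltimes (\G e\otimes_k e\G),\qquad e\G e=ke.
\end{equation}

We treat \eqref{eq:main} as an identification. There is an algebra
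homomorphism $\phi:kQ/I\to \Lambda_T$ which extends $kQ'\to \G$ and sends
$\omega$ to $e\otimes e$. In the other direction, consider the linear map
\[
\psi:\Lambda_T\to kQ/I,\qquad (\gamma,\,p\otimes q)\mapsto \gamma+p\omega q.
\]
Then $\phi\psi$ is the identity. For each path $\gamma$ in $Q'$ we have
$\omega\gamma\omega=\omega(e\gamma e)\omega\in k\omega^2=0$ in $kQ/I$. So
$kQ/I$ is spanned by the paths which contain $\omega$ at most once, and $\psi$
is surjective. It follows that $\phi$ and $\psi$ are mutually inverse.
\end{proof}

The last paragraph also shows that $I$ contains all sufficiently long paths.
So $I$ is admissible, and $Q$ is the Gabriel quiver of $\Lambda_T$.

As an example, take $n=4$ and $T=[1,1]\oplus [1,3]\oplus [3,3]$. The algebra
$E$ is spanned by the three idempotents and the two maps
$[1,1]\to [1,3]\to [3,3]$. We have $\tau^-_{\W}T=[2,2]=\tau_{\W}T$, so $N$ is
one-dimensional, and $\G$ is given by an oriented 3-cycle with radical square
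zero. The free component $f_0$ of Lemma \ref{lem:split} is a $2\times 2$
matrix. Accordingly there are four new paths $\omega$, $\omega\alpha$,
$\beta\omega$ and $\beta\omega\alpha$, where $\alpha$ and $\beta$ are the
arrows of the 3-cycle ending and starting at the vertex of $P$.

\begin{rem}
Rigidity was used only through Proposition \ref{prop:wing}. Both
\eqref{eq:main} and the presentation in Theorem \ref{theorem:main} hold, with
the same proof, for every basic object of $\W$ which has $P$ as a summand.
\end{rem}

\begin{rem}
Write $M_T=M'\oplus M''$, where $M''$ is injective in $\W$ and $M'$ has no
injective summand. Then $M'_{n-1}=0$ and $\tau^-_{\W}M''=0$. So as vector
spaces, $N$ and $Ee\otimes_k eE$ are the summands $\Ext^1(M_T,\tau^{-1}M')$
and $\Ext^1(M_T,\tau^{-1}M'')$ which appear in Yang's sketch \cite{y}. What
Lemma \ref{lem:split} adds is that this is a decomposition of bimodules, and
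that the second bimodule is the projective one generated at $P$. These two
facts replace the verification of generators and relations. The description
of $\tau_{\W}$ and $\tau^-_{\W}$ at the end of the proof of the lemma is a
standard one from Auslander-Reiten theory in subcategories, compare \cite{as}.
\end{rem}

\end{document}
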